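\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cK}{\mathcal{K}}

\title[Cosmic strings and antistrings]{The volume and stability of cosmic strings and antistrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

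\begin{document}

\begin{abstract}
We solve the existence and uniqueness problem for self-dual cosmic strings and antistrings on a closed surface, in the gauged $O(3)$ sigma model and more generally in Abelian gauged sigma models with projective target. A solution of volume $V$ exists if and only if $V$ is admissible and the Higgs field satisfies an explicit polystability condition on $\PP^1$, with weights depending on $V$. The solution is unique up to automorphisms. In contrast with the Abelian Higgs model, a fixed configuration can gain or lose its solution as $V$ moves through the admissible interval. For the $O(3)$ model we also find the limits at the two ends of this interval when the limiting divisor is stable: a Euclidean cone metric at large volume, and a spherical cone metric in the dissolving limit.
\end{abstract}

\maketitle

\section{Introduction}

Straight cosmic strings are static solutions of the Einstein equations, coupled to a gauge field and a Higgs field, on a spacetime $\RR^{1,1}\times\Sigma$. At critical coupling they are governed by a self-dual system on the surface $\Sigma$ \cite{CG}. In the Abelian Higgs model all the strings carry magnetic flux of one sign. Yang \cite{Y98,Y99} found that the gauged $O(3)$ sigma model of Schroers \cite{Sch}, whose Higgs field takes values in $\PP^1$, allows strings and antistrings to coexist.

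Let us write down this system. Let $\bm\phi$ be a meromorphic section of a holomorphic line bundle over $\Sigma$. Its zeros (the strings) form a divisor $D_+$ of degree $N_+$, and its poles (the antistrings) form a divisor $D_-$ of degree $N_-$. The unknowns are a K\"ahler metric $\omega$ and a Hermitian metric $h$. With $\Phi=|\bm\phi|_h^2$, the equations are
\begin{equation}\label{eq:O3}
\left\{
\begin{array}{l}
iF_h+\left(\frac{\Phi}{1+\Phi}-\tau\right)\omega=0,\\[3pt]
\Ric\omega=\alpha\left(i\partial\bar\partial\log(1+\Phi)+\tau\, iF_h+2\pi[D_-]\right).
\end{array}
\right.
\end{equation}
Here $\alpha>0$ is the gravitational coupling and $\tau\in(0,1)$ fixes the vacuum. Up to normalization of constants, Yang's model is the case $\tau=\frac12$. If $\Sigma$ is compact and $N_++N_->0$, the Gauss--Bonnet formula forces $\Sigma=\PP^1$ and $\alpha(\tau N_++(1-\tau)N_-)=2$. The problem is to decide which pairs $(D_+,D_-)$ occur, with which volumes, and how many solutions they carry.

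For the Abelian Higgs model the corresponding problem has a well-known answer. After the work of Yang \cite{Y95} and Han--Sohn \cite{HS}, Garcia-Fernandez, Pingali and Yao \cite{FPY} constructed solutions of every volume above the Bradlow bound when the zero divisor is polystable in the sense of Geometric Invariant Theory. The necessity of polystability, and uniqueness in the absence of automorphisms, were proved in \cite{AGGPY}. Yao \cite{Yao} showed that the metrics become round as the volume decreases to the Bradlow bound. He also showed that for a stable divisor the rescaled maximal solutions tend to a Euclidean cone metric as the volume grows.

Less is known when the target is compact. On a fixed background metric, the first equation of \eqref{eq:O3} was solved by Sibner, Sibner and Yang \cite{SSY}, and more general targets were treated in \cite{Mun,Bap}. The coupled system has been studied mainly on the plane \cite{Y99,MChae,DChae,Song}, and in rotational symmetry \cite{VML}. Gravitating strings with target $\PP^2$ appear in \cite{AGM}. Han, Huang and Yang \cite{HHY} propose the coupling to gravity as a problem for their model with two spheres and two gauge fields. On a closed surface we know of no necessary and sufficient condition, no existence theorem with prescribed volume, and no uniqueness theorem, even for \eqref{eq:O3}.

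The aim of this article is to supply all three. For a volume $V$, put
\[
\theta=\tau-\frac{2\pi(N_+-N_-)}{V},\qquad D_\theta=\theta D_++(1-\theta)D_-.
\]
We prove that \emph{\eqref{eq:O3} has a solution of volume $V$ if and only if $0<\theta<1$ and the real divisor $D_\theta$ is polystable}. This means that either every point carries less than half of the degree of $D_\theta$, or two points carry half each. The solution is unique in the first case, and unique up to dilation in the second. This is a special case of Theorem \ref{thm:main}, which treats a torus of any rank acting on a projective manifold, with any invariant K\"ahler metric in the hyperplane class. It also allows a nonnegative multiple of $\omega$ to be added to the Einstein equation.

The dependence on $V$ has no counterpart in \cite{FPY}. Take $\tau=\frac12$. Two simple strings and one antistring exist exactly for $V>12\pi$, although the Bradlow bound is $4\pi$. A triple string and two simple antistrings exist exactly for $4\pi<V<20\pi$. If $N_+>N_-\geq1$, every configuration occurs for some volume (Corollary \ref{cor:O3}). The dissolving limit is also different. The strings disappear, while the antistrings survive as the cone points of a spherical metric (Theorem \ref{thm:limits}).

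Our starting point is the idea in \cite{Yao} of using the volume as the parameter and comparing solutions with a cone metric. The comparison in \cite[Section 4.2]{Yao} comes from maximizing the conformal factor over the value of $\Phi$, and it becomes sharp as $V\to\infty$. We carry out this optimization at the shifted level $\theta$ in place of $\tau$. The remaining terms of the energy then form a complete square, and at every finite volume the energy is bounded below by that of a cone metric with divisor $\alpha D_\theta$. The two energies have the same slope along M\"obius degenerations, so the resulting criterion is sharp.

Several other ingredients are borrowed. The reduced energy and its convexity are modelled on the Abelian Higgs case in \cite{AGGPY} (see also \cite{PY}), and rest on the theorem of Berman and Berndtsson \cite{BB}. The coercivity threshold for cone metrics is Troyanov's \cite{Tr}, which we use in entropy form as in \cite{Ber}. The argument of Lemma \ref{lem:accumulate} follows Darvas and Rubinstein \cite{DR}.

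\section{Volume and Stability}

\subsection{The equations}
We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For an affine coordinate $z$ on $\PP^1$, let $\sigma=dd^c\log(1+|z|^2)$, which has total mass one.

Let $T$ be a compact torus whose Lie algebra is identified with the Euclidean space $\RR^r$. Let it act diagonally on $\CC^{n+1}$ with weights $w_0,\dots,w_n\in\RR^r$. The target is a $T$-invariant closed complex submanifold $X\subset\PP^n$, with an invariant K\"ahler form $\omega_X\in c_1(\mathcal O(1))$. On the cone $\widehat X\subset\CC^{n+1}\setminus\{0\}$ we can write $\omega_X=dd^cH$, where $H$ is smooth, $T$-invariant, and satisfies $H(\lambda y)=H(y)+\log|\lambda|^2$.

A \emph{Higgs field} is a holomorphic section of the bundle with fibre $X$ associated to a holomorphic $T^{\CC}$-bundle over $\PP^1$, of degree $\bd\in\RR^r$. Concretely, it is a tuple
\[
\bm\phi=(\phi_0,\dots,\phi_n),\qquad \phi_j\in H^0(\PP^1,\mathcal O(N_j)),\qquad N_j=\ell+\langle w_j,\bd\rangle,
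\]
without common zeros and with values in $\widehat X$, where $\ell$ is an integer. From now on $j$ runs only over the indices with $\phi_j\not\equiv0$. We make two standing assumptions:
\begin{itemize}
\item the convex hull $\Pi$ of these $w_j$ has nonempty interior, that is, the generic value of $\bm\phi$ has finite stabilizer;
\item the $N_j$ are not all zero, which excludes the vacuum.
\end{itemize}

A Hermitian metric $h$ on the bundle is a function $u=f-\bd\log(1+|z|^2)$ with $f\in C^\infty(\PP^1,\RR^r)$. Its curvature is $iF_h=-2\pi\, dd^cu$. Put
\[
\Psi(z,u)=H\big((e^{\langle w_j,u\rangle/2}\phi_j(z))_j\big),\qquad \Psi_\sigma(x,f)=\Psi(z,u)-\ell\log(1+|z|^2),
\]
where $x\in\PP^1$ is the point with coordinate $z$. The function $\Psi_\sigma$ is smooth on $\PP^1\times\RR^r$. With $|\phi_j|_\sigma^2=|\phi_j(z)|^2(1+|z|^2)^{-N_j}$, we have uniformly
\begin{equation}\label{eq:max}
\Psi_\sigma(x,f)=\max_j\big(\log|\phi_j|_\sigma^2+\langle w_j,f\rangle\big)+O(1).
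\end{equation}
The moment map evaluated on $\bm\phi$ is $\mu_h=\partial_u\Psi(z,u(z))$. For $\tau\in\RR^r$, the energy density is the smooth form
\[
\mathcal E_h=dd^c\big(\Psi(z,u(z))-\langle\tau,u(z)\rangle\big).
\]
The system we study is
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
iF_h+(\mu_h-\tau)\,\omega=0,\\[2pt]
\Ric\omega=2\pi\alpha\,\mathcal E_h+c\,\omega,
\end{array}
\right.
\qquad \alpha>0,\quad c\geq0.
\end{equation}
It does not depend on the choice of $z$. Cosmic strings are the case $c=0$. The system \eqref{eq:O3} is the case $X=\PP^1$, $H=\log|y|^2$, $w_0=0$, $w_1=1$, with meromorphic section $\phi_1/\phi_0$.

For $b\in\CC^r$, the function $\Psi(z,b+\bar b)$ is a potential for the pull-back of $\omega_X$ by the holomorphic map $\Gamma(z,b)=[e^{\langle w_j,b\rangle}\phi_j(z)]$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
dd^c\big(\Psi(z,u)-\langle\tau,u\rangle\big)=\mathcal L-\langle\tau-\mu_h,dd^cu\rangle,
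\end{equation}
where $\mathcal L\geq0$ is the $(1,1)$-form whose value on a $(1,0)$-vector $Y$ is the squared length of $d\Gamma_{(z,u/2)}(Yz,Yu)$. This remains true if $u$ depends on a further complex variable. In particular $\mathcal E_h\geq0$ for a solution. The same holds on any compact surface, which is why only $\PP^1$ has to be considered.

It also follows that $\Psi_\sigma$ is convex in $f$, with positive definite Hessian at the points where no $\phi_j$ vanishes. By \eqref{eq:max} its gradient lies in $\Pi$. At those points the gradient map is open, so it takes values in the interior of $\Pi$.

\subsection{The stability condition}
For $\Vol_\omega=V$, set
\[
v=\frac V{2\pi},\qquad \theta=\tau-\frac{\bd}{v},\qquad \delta_\tau=\ell+\langle\tau,\bd\rangle,\qquad \delta=\ell+\langle\theta,\bd\rangle.
\]
Integrating \eqref{eq:main} gives
\[
\theta=\frac1V\int\mu_h\,\omega,\qquad \gamma:=cv=2-\alpha\delta_\tau.
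\]
So $c\geq 0$ means $\alpha\delta_\tau\leq2$, and a solution can exist only if $\theta$ lies in the interior of $\Pi$. We call such a $V$ \emph{admissible}. In that case the polytope
\[
Q=\Big\{(a_j):\ a_j\geq0,\ \sum a_j=1,\ \sum a_jw_j=\theta\Big\}
\]
contains a point with all $a_j>0$. On $Q$ we have $\sum a_jN_j=\delta$, and hence $\delta>0$.

\begin{definition}
Let $V$ be admissible. The \emph{weight} of $p\in\PP^1$ is
\[
\nu_p=\min_{a\in Q}\sum_j a_j\ord_p\phi_j .
\]
We call $\bm\phi$ \emph{$V$-stable} if $2\nu_p<\delta$ for all $p$, and \emph{strictly $V$-polystable} if $2\nu_p=2\nu_q=\delta$ for two distinct points $p,q$. It is \emph{$V$-polystable} if one of the two conditions holds.
\end{definition}

Evaluating at a single $a\in Q$ shows that $\sum_p\nu_p\leq\delta$. For \eqref{eq:O3}, $Q$ is the point $(1-\theta,\theta)$, so $\sum\nu_p\,p=D_\theta$ and $\delta=\deg D_\theta$.

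\begin{theorem}\label{thm:main}
Let $\alpha>0$ satisfy $\alpha\delta_\tau\leq2$. The system \eqref{eq:main} has a smooth solution of volume $V$ if and only if $V$ is admissible and $\bm\phi$ is $V$-polystable. Moreover:
\begin{enumerate}
\item if $\bm\phi$ is $V$-stable, the solution is unique;
\item if $\bm\phi$ is strictly $V$-polystable, with distinguished points $0$ and $\infty$, then every solution is invariant under $z\mapsto e^{i\vartheta}z$, and any two differ by a dilation.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:symmetry}. Until then $V$ is a fixed admissible volume.

We call $\bm\phi$ \emph{symmetric} in the coordinate $z$ if
\begin{equation}\label{eq:symmetric}
\phi_j=c_jz^{k_j},\qquad k_j=k+\langle w_j-\theta,\xi\rangle
\end{equation}
for some $k\in\RR$ and $\xi\in\RR^r$. In this case $\nu_0=k$, $\nu_\infty=\delta-k$, and all other weights vanish.

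\begin{lemma}\label{lem:symmetric}
If $2\nu_0=2\nu_\infty=\delta$, then $\bm\phi$ is symmetric, with $k=\delta/2$ and $\xi\neq0$.
\end{lemma}

\begin{proof}
For every $a\in Q$,
\[
\delta=\nu_0+\nu_\infty\leq\sum a_j(\ord_0\phi_j+\ord_\infty\phi_j)\leq\sum a_jN_j=\delta .
\]
Taking all $a_j>0$ shows that each $\phi_j$ is a monomial $c_jz^{k_j}$. We also see that $\sum a_jk_j=\delta/2$ on $Q$, hence on the affine space defined by $\sum a_j=1$ and $\sum a_jw_j=\theta$. This gives \eqref{eq:symmetric}. If $\xi$ were zero, all the $\phi_j$ would vanish at $0$.
\end{proof}

\section{Comparison with cone metrics}

\subsection{The reduced energy}
On $H^1(\PP^1)$ put $(g,g')=\int dg\wedge d^cg'$ and $\|g\|^2=(g,g)$, and use the same notation for vector-valued functions. Let $\mathcal P$ be the set of probability measures $\eta$ with finite entropy $\Ent(\eta)=\int\log(\eta/\sigma)\,\eta$. A metric of volume $V$ corresponds to $\eta=\omega/V$. We use Jensen's inequality and Onofri's inequality \cite{On} in the forms
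\begin{equation}\label{eq:basic}
\int g\,\eta\leq\Ent(\eta)+\log\int e^g\sigma,\qquad \log\int e^g\sigma\leq\tfrac14\|g\|^2+\int g\,\sigma .
\end{equation}
They show that $g\mapsto\int g\,\eta$ is continuous on $H^1$. Thus $\eta=\sigma+dd^c\varphi$ for some $\varphi\in H^1$, which we normalize to have mean zero unless stated otherwise. We have $\int g(\eta-\sigma)=-(g,\varphi)$. Taking $g=-2\varphi$ in \eqref{eq:basic} yields
\begin{equation}\label{eq:HLS}
\|\varphi\|^2\leq\Ent(\eta).
\end{equation}

For $\eta\in\mathcal P$ and $f\in H^1(\PP^1,\RR^r)$ define
\begin{align*}
I(\eta,f)&=\frac1{2v}\|f\|^2+\frac1v\int\langle\bd,f\rangle\sigma+\int\big(\Psi_\sigma(x,f)-\langle\tau,f\rangle\big)\eta,\\
M(\eta)&=\inf_fI(\eta,f),\qquad\qquad \cK(\eta)=\Ent(\eta)-\frac\gamma2\|\varphi\|^2+\alpha M(\eta).
\end{align*}
The Euler--Lagrange equation of $I(\eta,\cdot)$ is
\begin{equation}\label{eq:vortex}
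\bd\,\sigma-dd^cf=v(\tau-\mu_h)\eta,
\end{equation}
which is the first equation of \eqref{eq:main}.

Now put $W(x,f)=\Psi_\sigma(x,f)-\langle\theta,f\rangle$. Substituting $\tau=\theta+\bd/v$ and completing the square, we get
\begin{equation}\label{eq:square}
I(\eta,f)=\frac1{2v}\|f+\varphi\bd\|^2-\frac{|\bd|^2}{2v}\|\varphi\|^2+\int W(x,f)\,\eta .
\end{equation}
Since
\begin{equation}\label{eq:positive}
2-\alpha\delta=\gamma+\alpha|\bd|^2/v\geq0,
\end{equation}
we arrive at the formula on which the article is based:
\begin{equation}\label{eq:key}
\cK(\eta)=\Ent(\eta)-\Big(1-\frac{\alpha\delta}2\Big)\|\varphi\|^2+\alpha\inf_f\Big\{\frac1{2v}\|f+\varphi\bd\|^2+\int W(x,f)\,\eta\Big\}.
\end{equation}

\begin{lemma}\label{lem:coercive}
For each $A$ there are $\epsilon,C>0$ such that $I(\eta,f)\geq\epsilon\|f\|_{H^1}-C$ whenever $\|\varphi\|\leq A$. In particular $\cK\geq\Ent-C$ on this set, for a constant $C$ depending on $A$.
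\end{lemma}

\begin{proof}
Let $b=\int f\sigma$. The inequality $|\int g(\eta-\sigma)|\leq A\|g\|$, applied to $g=|f-b|$, gives $\int|f-b|\,\eta\leq C\|f\|$. As $W$ is uniformly Lipschitz in $f$,
\[
\int W(x,f)\eta\geq\int W(x,b)\eta-C\|f\|.
\]
We have $W(x,b)\geq-C_0|b|-C_0$ everywhere. Since $\theta$ is interior to $\Pi$, there is $\epsilon_0>0$ with
\begin{equation}\label{eq:interior}
\max_j\langle w_j-\theta,b\rangle\geq\epsilon_0|b|\qquad\text{for all }b\in\RR^r.
\end{equation}
By \eqref{eq:max}, $W(x,b)\geq\epsilon_0|b|-C_B$ outside any neighbourhood $B$ of the zeros of the $\phi_j$.

Finite sets have zero capacity, so there are functions $g\geq0$ of arbitrarily small $H^1$ norm which equal $1$ near these zeros. Hence $B$ can be chosen, depending only on $A$, so that $(C_0+\epsilon_0)\eta(B)\leq\epsilon_0/2$. Then $\int W(x,b)\eta\geq\frac{\epsilon_0}2|b|-C$, and \eqref{eq:square} finishes the proof.
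\end{proof}

\begin{lemma}\label{lem:compact}
For each $\eta\in\mathcal P$, the functional $I(\eta,\cdot)$ has a unique minimizer $f_\eta$. If $\Ent(\eta_k)\leq A$ and $\eta_k\to\eta$ weakly, then
\[
\Ent(\eta)\leq\liminf\Ent(\eta_k),\qquad \|\varphi_k-\varphi\|\to0,\qquad M(\eta_k)\to M(\eta).
\]
\end{lemma}

\begin{proof}
The lower semicontinuity of entropy is standard. We claim that $\int g_k\eta_k\to\int g\,\eta$ if $g_k\to g$ in measure and $\sup_k\int e^{q|g_k|}\sigma<\infty$ for every $q$. Given $q$, choose a continuous $g'$ with $\int e^{q|g-g'|}\sigma\leq2$. By \eqref{eq:basic} and Vitali's theorem, both $\limsup\int|g_k-g'|\eta_k$ and $\int|g-g'|\eta$ are at most $(A+\log2)/q$. Letting $q\to\infty$ proves the claim.

By \eqref{eq:basic} and Rellich's theorem, the claim applies to any weakly convergent sequence $f_k$ in $H^1$, and also to $\Psi_\sigma(x,f_k)$. By \eqref{eq:HLS} the potentials $\varphi_k$ converge weakly to $\varphi$. Therefore $\|\varphi_k\|^2=-\int\varphi_k(\eta_k-\sigma)\to\|\varphi\|^2$, and the convergence is strong.

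Likewise $I(\eta_k,f)\to I(\eta,f)$ for fixed $f$, and $\liminf I(\eta_k,f_k)\geq I(\eta,f)$ if $f_k\rightharpoonup f$. Together with Lemma \ref{lem:coercive}, this gives the existence of minimizers and the convergence of $M(\eta_k)$. Uniqueness holds because $\Psi_\sigma(x,\cdot)$ is strictly convex for almost every $x$.
\end{proof}

The heat semigroup of $\sigma$ does not increase entropy and commutes with rotations. Hence the infimum of $\cK$ over $\mathcal P$ equals its infimum over smooth positive forms. The same is true within the class of rotation invariant measures.

If $\eta$ is smooth and positive, then $f_\eta$ is the unique smooth solution of \eqref{eq:vortex}. The linearization of \eqref{eq:vortex} is positive definite, so $f_\eta$ depends smoothly on $\eta$ in H\"older spaces. The first variation of $\cK$ with respect to the potential is
\begin{equation}\label{eq:first}
d\cK_\varphi(\psi)=\int G(\varphi)\,dd^c\psi,\qquad G(\varphi)=\log\frac\eta\sigma+\gamma\varphi+\alpha\big(\Psi_\sigma(x,f_\eta)-\langle\tau,f_\eta\rangle\big).
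\end{equation}
Moreover $dd^cG=-\frac1{2\pi}\Ric\omega+\alpha\mathcal E_h+\gamma\eta$. So the solutions of \eqref{eq:main} of volume $V$ correspond to the smooth critical points of $\cK$, and we refer to these $\eta$ as solutions too.

\begin{lemma}\label{lem:regular}
A minimizer $\eta$ of $\cK$ on $\mathcal P$ is a solution, and all derivatives of $\log(\eta/\sigma)$ are bounded in terms of $\Ent(\eta)$. If $\Psi_\sigma$ is rotation invariant in $x$, the same holds for a minimizer among rotation invariant measures.
\end{lemma}

\begin{proof}
Let $f=f_\eta$ and $g=\gamma\varphi+\alpha(\Psi_\sigma(x,f)-\langle\tau,f\rangle)$. Since $\gamma\geq0$ and $M(\eta')\leq I(\eta',f)$,
\[
\cK(\eta')-\cK(\eta)\leq\Big(\Ent(\eta')+\int g\,\eta'\Big)-\Big(\Ent(\eta)+\int g\,\eta\Big)\qquad(\eta'\in\mathcal P).
\]
The first bracket has the unique minimizer $e^{-g}\sigma/\int e^{-g}\sigma$, which must therefore be $\eta$. In the invariant case $\varphi$ and $f$ are invariant by uniqueness, so this competitor is allowed.

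The $H^1$ norms of $\varphi$ and $f$ are bounded by \eqref{eq:HLS} and Lemma \ref{lem:coercive}. By \eqref{eq:basic}, $\eta/\sigma$ is then bounded in every $L^p$. As $\mu_h$ is bounded, \eqref{eq:vortex} and $dd^c\varphi=\eta-\sigma$ give $W^{2,p}$ bounds for $f$ and $\varphi$. Bootstrapping gives the higher bounds, and $G(\varphi)$ is constant.
\end{proof}

\subsection{The two estimates}
Dropping the square in \eqref{eq:key} and minimizing $W$ pointwise gives the comparison with a cone metric.

\begin{proposition}\label{prop:stable}
If $\bm\phi$ is $V$-stable, then $\cK\geq\epsilon\Ent-C$ for some $\epsilon>0$, and \eqref{eq:main} has a solution of volume $V$.
\end{proposition}

\begin{proof}
Let $\chi=\max_a\sum a_j\log|\phi_j|_\sigma^2$, where $a$ runs over the vertices of $Q$. A maximum dominates any average, and $\sum a_j(w_j-\theta)=0$. So \eqref{eq:max} gives $W(x,f)\geq\chi(x)-C$ for all $f$. Therefore
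\begin{equation}\label{eq:cone}
\cK(\eta)\geq\Ent(\eta)-\Big(1-\frac{\alpha\delta}2\Big)\|\varphi\|^2+\alpha\int\chi\,\eta-C.
\end{equation}
In a coordinate centred at $p$ we have $\chi=\nu_p\log|z|^2+O(1)$. Choose $\nu$ with $\max_p\nu_p<\nu<\delta/2$. Then $e^{-\chi/\nu}$ is integrable, and \eqref{eq:basic} gives $-\int\chi\,\eta\leq\nu\Ent(\eta)+C$. Using \eqref{eq:HLS} and \eqref{eq:positive}, we obtain
\[
\cK(\eta)\geq\alpha\Big(\frac\delta2-\nu\Big)\Ent(\eta)-C .
\]
Lemmas \ref{lem:compact} and \ref{lem:regular} now produce a solution.
\end{proof}

The constant in this estimate cannot be improved. Let $\iota_t(z)=e^{t/2}z$, so that $\iota_t^*\sigma$ concentrates at $0$ as $t\to+\infty$.

\begin{proposition}\label{prop:slope}
For $t\geq0$, the potential $\varphi_t$ of $\iota_t^*\sigma$ satisfies $\|\varphi_t\|^2=t+O(1)$, and
\[
\cK(\iota_t^*\sigma)\leq\alpha\Big(\frac\delta2-\nu_0\Big)t+C .
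\]
\end{proposition}

\begin{proof}
Write $\eta_t=\iota_t^*\sigma$ and $\Lambda_t=\log(1+e^t|z|^2)$, so that $\int\Lambda_t\eta_t=1$. We take the potential $\varphi_t=\Lambda_t-\log(1+|z|^2)$. It satisfies
\[
0\leq\varphi_t\leq\Lambda_t,\qquad \int\varphi_t\,\sigma=t+O(1),\qquad \log(\eta_t/\sigma)=t-2\varphi_t.
\]
Hence both $\|\varphi_t\|^2$ and $\Ent(\eta_t)$ equal $t+O(1)$.

Let $k_j=\ord_0\phi_j$. By linear programming duality there is $\xi\in\RR^r$ with $k_j-\langle w_j-\theta,\xi\rangle\geq\nu_0$ for all $j$. Use $f=t\xi-\varphi_t\bd$ in \eqref{eq:key}, so that the square vanishes. Since $|\phi_j|_\sigma\leq C|z|^{k_j}$, we have $\log|\phi_j|_\sigma^2\leq-k_jt+k_j\Lambda_t+C$. By \eqref{eq:max},
\[
W(x,f)\leq-\nu_0t+C\Lambda_t+C .
\]
Integrating against $\eta_t$ proves the assertion.
\end{proof}

\section{Convexity and non-isolated solutions}

\subsection{Convexity}
In this section potentials are not normalized. Define
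\[
\mathcal M=\Ent(\eta)-\|\varphi\|^2,\qquad \mathcal A=\int\varphi\,\sigma-\tfrac12\|\varphi\|^2,\qquad \mathcal N=M(\eta)+\delta_\tau\int\varphi\,\sigma .
\]
Here $\mathcal M$ is the Mabuchi energy and $\mathcal A$ is the Aubin--Mabuchi functional. We have
\begin{equation}\label{eq:split}
\cK=\mathcal M+\alpha\mathcal N-\alpha\delta_\tau\mathcal A .
\end{equation}

Let $\varphi_s$ be a smooth path of K\"ahler potentials, and let $u_s$ solve the corresponding equations \eqref{eq:vortex}. Regard both as functions of $(z,\zeta)$ with $s=\operatorname{Re}\zeta$. On the product put
\[
\Omega=\sigma+dd^c\varphi,\qquad \mathcal F=-dd^cu,\qquad \mathcal B=\mathcal F-v(\tau-\mu_h)\Omega .
\]
Denote integration over $\PP^1$ by $\pi_*$. It commutes with $dd^c$, and $dd^c\mathcal A=\frac12\pi_*\Omega^2$. Below, the square of a vector-valued form is taken using the inner product.

\begin{lemma}\label{lem:hessian}
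We have
\[
dd^c\mathcal N=\pi_*\Big(-\frac1{2v}\mathcal B^2+\frac v2|\tau-\mu_h|^2\,\Omega^2+\mathcal L\wedge\Omega\Big).
\]
Wherever $\Omega\geq0$, each of the three terms is nonnegative.
\end{lemma}

\begin{proof}
Write
\[
\mathcal N=\frac1v\pi_*\Big(-\frac12\langle f,dd^cf\rangle+\langle\bd,f\rangle\sigma\Big)+\pi_*\Big(\big(\Psi_\sigma-\langle\tau,f\rangle\big)\Omega+\delta_\tau\varphi\,\sigma\Big).
\]
Since $\sigma^2=0$, applying $dd^c$ to the first term gives $-\frac1{2v}\pi_*\mathcal F^2$. By \eqref{eq:chain}, the second term gives $\pi_*\big((\mathcal L+\langle\tau-\mu_h,\mathcal F\rangle)\wedge\Omega\big)$. Completing the square yields the formula. Equation \eqref{eq:vortex} says that $\mathcal B_{z\bar z}=0$. Hence $-\mathcal B^2$ is a positive multiple of $|\mathcal B_{\zeta\bar z}|^2$ times the volume form.
\end{proof}

We recall the facts about geodesics that we need. Two smooth K\"ahler potentials $\varphi_0,\varphi_1$ are joined by a weak geodesic $\varphi_s$. It is the largest path with $\Omega\geq0$ whose boundary values are at most $\varphi_0$ and $\varphi_1$. By \cite{Chen,Bl}, it is the limit in $C^1(\PP^1\times[0,1])$ of smooth paths with the same endpoints, for which $\Omega$ is positive and has uniformly bounded coefficients. The functional $\mathcal A$ is affine along it. By \cite[Theorem 1.1 and Section 3]{BB}, $\mathcal M$ is convex along it, and $\mathcal M(\varphi_1)\geq\mathcal M(\varphi_0)+d\mathcal M_{\varphi_0}(\dot\varphi_0)$.

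\begin{proposition}\label{prop:min}
The functional $\cK$ is convex along these geodesics. Every solution minimizes $\cK$ on $\mathcal P$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hessian}, $\mathcal N$ is convex along the smooth approximating paths. In particular $\mathcal N(\varphi_1)\geq\mathcal N(\varphi_0)+\int\dot\varphi_0\,\mathcal E_{h_0}$ for each of them. Both statements pass to the limit, by Lemma \ref{lem:compact} and the $C^1$ convergence. By \eqref{eq:split}, $\cK$ is convex along the geodesic and $\cK(\varphi_1)\geq\cK(\varphi_0)+d\cK_{\varphi_0}(\dot\varphi_0)$. The last term vanishes if $\varphi_0$ is a solution.
\end{proof}

\subsection{Non-isolated solutions}

\begin{lemma}\label{lem:accumulate}
Let $\eta_*$ be a solution. Suppose that either
\begin{enumerate}
\item[(i)] there is another solution, or
\item[(ii)] there are smooth metrics $\eta_k$ with $\cK(\eta_k)\leq C$ and $\|\varphi_k\|\to\infty$.
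\end{enumerate}
Then $\eta_*$ is a $C^\infty$ limit of other solutions.
\end{lemma}

\begin{proof}
We show that for each small $\varrho>0$ there is a minimizer of $\cK$ with $\|\varphi-\varphi_*\|=\varrho$. These minimizers have bounded entropy by Lemma \ref{lem:coercive}. By Lemma \ref{lem:regular} they are solutions, and they converge smoothly to $\eta_*$ as $\varrho\to0$.

In case (i), the geodesic joining the two solutions consists of minimizers, and it is continuous in $H^1$.

In case (ii), normalize $\psi_k=\varphi_k-\varphi_*$ by $\max\psi_k=0$. Let $\varphi_*+\psi_{k,s}$ be the geodesic from $\varphi_*$ to $\varphi_k$. Maximality and convexity in $s$ give $\psi_k\leq\psi_{k,s}\leq s\psi_k$. Thus $\max\psi_{k,s}=0$, and Green's formula gives $\int\psi_{k,s}\eta_*\geq-C$. As $\mathcal A$ is affine,
\[
\int\psi_{k,s}\eta_*-\tfrac12\|\psi_{k,s}\|^2=s\Big(\int\psi_k\eta_*-\tfrac12\|\psi_k\|^2\Big).
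\]
It follows that $\|\psi_{k,s}\|^2\geq s\|\psi_k\|^2-2C$. Choose $s_k$ with $\|\psi_{k,s_k}\|=\varrho$. Then $s_k\to0$, and by convexity $\varphi_*+\psi_{k,s_k}$ is a minimizing sequence. Its entropy is bounded by Lemma \ref{lem:coercive}. Lemma \ref{lem:compact} gives the required minimizer.
\end{proof}

\begin{proposition}\label{prop:rigid}
If a solution $\eta_*$ is a $C^\infty$ limit of other solutions, then there is an affine coordinate in which $\bm\phi$ is symmetric and $\eta_*$ is rotation invariant.
\end{proposition}

\begin{proof}
Regard $G$ in \eqref{eq:first} as a map from an open subset of $C^{2,\beta}/\RR$ to $C^{0,\beta}/\RR$. Its derivative at $\varphi_*$ is the isomorphism $\psi\mapsto dd^c\psi/\eta_*$ plus a compact operator. By the inverse function theorem and the Fredholm alternative, its kernel contains a nonconstant $\psi$. This $\psi$ is smooth by elliptic regularity, and the Hessian of $\cK$ at $\varphi_*$ vanishes on it.

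Take a smooth path through $\varphi_*$ with velocity $\psi$. Choose its acceleration so that $\Omega^2=0$ at $s=0$; then also $\Omega\geq0$ there. Since $\varphi_*$ is critical, $\cK''(0)=0$. We have $\mathcal A''(0)=0$ and $\mathcal N''(0)\geq0$. By Mabuchi's formula \cite{Mab}, $\mathcal M''(0)$ is a positive multiple of $\int|\bar\partial\nabla^{1,0}\psi|^2\eta_*$. So at $s=0$,
\[
\bar\partial\nabla^{1,0}\psi=0,\qquad \mathcal B_{\zeta\bar z}=0,\qquad \mathcal L\wedge\Omega=0 .
\]

The first identity says that $J\nabla\psi$ is a nonzero Killing field. In a suitable affine coordinate it generates the rotations $z\mapsto e^{i\vartheta}z$. The kernel of $\Omega$ is spanned by $\partial_\zeta$ plus a real multiple of $\nabla^{1,0}\psi$, that is, by
\[
Y=\partial_\zeta+\kappa z\partial_z,\qquad\kappa\in\RR\setminus\{0\}.
\]

The second identity, together with $\mathcal B_{z\bar z}=0$, gives $\mathcal F(Y,\partial_{\bar z})=0$. This means $\partial_{\bar z}(Yu)=0$. As $Yu$ is bounded on $\CC$, it is a constant $b\in\CC^r$.

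The third identity says that $\mathcal L(Y,\bar Y)=0$, so $d\Gamma(\kappa z,b)=0$. Hence $\kappa z\phi_j'/\phi_j+\langle w_j,b\rangle$ does not depend on $j$. All the ratios $\phi_j/\phi_i$ are therefore monomials, of degree $\langle w_j-w_i,\xi\rangle$ with $\xi=-\operatorname{Re}b/\kappa$. Since the $\phi_j$ have no common zero, each of them is a monomial, and \eqref{eq:symmetric} holds.
\end{proof}

\section{Solutions with symmetry}\label{sec:symmetry}

In the strictly polystable case the comparison \eqref{eq:cone} is borderline, and we have to divide out the dilations.

\begin{proposition}\label{prop:polystable}
If $\bm\phi$ is strictly $V$-polystable, then \eqref{eq:main} has a solution of volume $V$.
\end{proposition}

\begin{proof}
Choose $z$ as in Lemma \ref{lem:symmetric}. By \eqref{eq:symmetric}, a rotation acts on $\bm\phi$ through a scalar and an element of $T$. So $\Psi_\sigma$ is rotation invariant.

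\emph{Step 1: dilation invariance.} By \eqref{eq:symmetric},
\[
\Psi(z,u+t\xi)=\Psi(\iota_tz,u)+\text{const}.
\]
Hence if $(\eta,u)$ solves \eqref{eq:vortex}, so does $(\iota_t^*\eta,\iota_t^*u+t\xi)$, and its energy density is the pull-back of $\mathcal E_h$. The differential \eqref{eq:first} is thus invariant under $\iota_t$. It follows that $\cK(\iota_t^*\eta)-\cK(\eta)$ is independent of the smooth metric $\eta$, and so it is linear in $t$. Proposition \ref{prop:slope}, applied at $0$ and at $\infty$, bounds it above on all of $\RR$. Therefore it vanishes.

\emph{Step 2: an entropy bound.} Put $y=\log|z|^2$. Identify a smooth invariant metric $\eta$ with a probability density $\rho(y)\,dy$. By Step 1 we may assume that its median is $0$. Set
\[
S=\int\rho\log\rho\,dy,\qquad L=\int|y|\rho\,dy .
\]
The density of $\sigma$ is $e^y(1+e^y)^{-2}$, so $\Ent(\eta)=S+L+O(1)$. For invariant functions we have $\|g\|^2=\int g'(y)^2dy$.

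Let $R$ and $R_\sigma$ be the distribution functions of $\eta$ and $\sigma$, so that $\varphi'=R-R_\sigma$. For $y<0$ we have $(R-R_\sigma)^2\leq\frac12R+R_\sigma^2$, and for $y>0$ the same holds with $1-R$ and $1-R_\sigma$. Hence
\begin{equation}\label{eq:half}
\|\varphi\|^2\leq\tfrac12L+C .
\end{equation}

Let $f=f_\eta$, which is invariant, and put $U=f+y\xi-\bd\log(1+e^y)$. Since $N_j=\delta+\langle w_j-\theta,\bd\rangle$,
\[
\log|\phi_j|_\sigma^2+\langle w_j-\theta,f\rangle=\log|c_j|^2+\frac\delta2\log\frac{e^y}{(1+e^y)^2}+\langle w_j-\theta,U\rangle .
\]
By \eqref{eq:max} and \eqref{eq:interior}, $W\geq-\frac\delta2|y|+\epsilon|U|-C$ for every $\epsilon\leq\epsilon_0$. Then \eqref{eq:key} gives
\[
\cK(\eta)\geq S+\Big(1-\frac{\alpha\delta}2\Big)\big(L-\|\varphi\|^2\big)+\alpha\Big\{\frac1{2v}\|f+\varphi\bd\|^2+\epsilon\int|U|\,\eta\Big\}-C .
\]
We claim that $\cK(\eta)\geq S+2\epsilon_1L-C$ for some $\epsilon_1>0$. If $\alpha\delta<2$, this follows from \eqref{eq:half}.

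If $\alpha\delta=2$, then $\bd=0$ by \eqref{eq:positive}. We have $|f(y)-f(0)|\leq|y|^{1/2}\|f\|$, where $f(0)$ is the value at $y=0$. Since $0$ is the median, $\int|f(0)+y\xi|\,\eta\geq|\xi|L$. Thus $\int|U|\,\eta\geq|\xi|L-\|f\|L^{1/2}$. For $\epsilon\leq|\xi|/v$, the expression in braces is at least
\[
\epsilon|\xi|L-\tfrac12v\epsilon^2L\geq\tfrac12\epsilon|\xi|L.
\]
As $\xi\neq0$, the claim follows.

Jensen's inequality for the finite measure $e^{-\epsilon_1|y|}dy$ gives $S+\epsilon_1L\geq-C$. So $\cK$ is bounded below on smooth invariant metrics. Moreover, an upper bound for $\cK(\eta)$ bounds first $L$, then $S$, and hence $\Ent(\eta)$.

\emph{Step 3: minimization.} Take a minimizing sequence of smooth invariant metrics with median $0$. By Step 2 and Lemma \ref{lem:compact}, a subsequence converges to a minimizer among invariant measures. It is a solution by Lemma \ref{lem:regular}.
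\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is given by Propositions \ref{prop:stable} and \ref{prop:polystable}.

Conversely, let $\eta_*$ be a solution. We have seen that $V$ is admissible. For any $p$, choose the coordinate so that $p=0$. Since $\cK$ is bounded below by Proposition \ref{prop:min}, Proposition \ref{prop:slope} gives $2\nu_p\leq\delta$.

Suppose equality holds at some point. Then the metrics of Proposition \ref{prop:slope} satisfy condition (ii) of Lemma \ref{lem:accumulate}. By Proposition \ref{prop:rigid} there is a coordinate in which $\bm\phi$ is symmetric and $\eta_*$ is rotation invariant. In this coordinate $\nu_0+\nu_\infty=\delta$, so both weights equal $\delta/2$. Thus $\bm\phi$ is strictly $V$-polystable, and $0,\infty$ are its distinguished points. This proves necessity and the invariance in (2).

If there are two solutions, Lemma \ref{lem:accumulate}(i) and Proposition \ref{prop:rigid} show that $\bm\phi$ is symmetric. Then $\nu_0+\nu_\infty=\delta$, so $\bm\phi$ is not $V$-stable. As $\omega$ determines $h$, this proves (1).

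Finally, take two solutions in case (2). Being rotation invariant, they are described by symplectic potentials $\mathsf u_0,\mathsf u_1$ on $[0,1]$. The linear interpolation $\mathsf u_s$ defines a smooth geodesic \cite{Guan}. Along it, $\mathcal M$ equals $-\int_0^1\log\mathsf u_s''$ plus an affine function of $s$ \cite{Don}. The functional $\cK$ is constant along this geodesic and $\mathcal N$ is convex. By \eqref{eq:split}, the convex function $\mathcal M$ is affine. This forces $\mathsf u_0''=\mathsf u_1''$, which means that the two metrics differ by a dilation.
\end{proof}

\section{Dissolving limit and large volume limit}

We return to the $O(3)$ model, with $0<\tau<1$ and $\alpha\delta_\tau\leq2$. Interchanging $\phi_0$ and $\phi_1$ if necessary, assume that $d=N_+-N_-\geq0$. We also assume $N_-\geq1$. The admissible volumes form the interval $(\underline V,+\infty)$, where $\underline V=2\pi d/\tau$.

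\begin{corollary}\label{cor:O3}
Let $\tau=\frac12$, and let $n_\pm$ be the largest multiplicity in $D_\pm$. Put $\varrho=\frac{V-4\pi d}{V+4\pi d}$. A solution of volume $V$ exists if and only if $V>4\pi d$ and one of the following holds:
\begin{enumerate}
\item $\varrho\,(2n_+-N_+)<N_-$ and $2n_--N_-<\varrho N_+$;
\item $n_+=N_+$, $n_-=N_-$ and $\varrho N_+=N_-$.
\end{enumerate}
If $d>0$, every configuration occurs for some volume. If $d=0$, a configuration occurs for all volumes, unless exactly one of $D_+,D_-$ is supported at a single point, in which case it occurs for none.
\end{corollary}

\begin{proof}
Since $\varrho=\theta/(1-\theta)$, conditions (1) and (2) are the stability and the strict polystability of $D_\theta$. If $d=0$, then $\varrho=1$ and the last assertion follows.

If $d>0$, then $\varrho$ ranges over $(0,1)$. At $\varrho=N_-/N_+$, the two inequalities in (1) read $n_+<N_+$ and $n_-<N_-$. If both fail, (2) holds. If exactly one fails, a small change of $\varrho$ restores it and preserves the other.
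\end{proof}

In particular, for $d>0$ a string and an antistring of multiplicities $N_+$ and $N_-$ can balance each other at exactly one volume, namely $V=4\pi(N_++N_-)$.

We now let $V$ tend to an end of the admissible interval. As $V\to+\infty$ we have $\theta\to\tau$. If $d>0$ and $V\to\underline V$, then $\theta\to0$ and $D_\theta\to D_-$.

\begin{theorem}\label{thm:limits}
Let either $V\to+\infty$ and $\theta_\infty=\tau$, or $d>0$, $V\to\underline V$ and $\theta_\infty=0$. Suppose that $D=D_{\theta_\infty}$ is stable. Then the solution $\omega_V$ exists and is unique for $V$ near the limit. The measures $\omega_V/V$ converge in total variation to the unique cone metric $\eta_\infty$ of volume one with
\begin{equation}\label{eq:conelimit}
\tfrac1{2\pi}\Ric\eta_\infty=(2-\alpha\deg D)\,\eta_\infty+\alpha[D],
\end{equation}
and $\Ric\omega_V\to\Ric\eta_\infty$ weakly as measures.
\end{theorem}

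For cosmic strings, where $\alpha\delta_\tau=2$, the large volume limit is flat, with cone points at both the strings and the antistrings. The dissolving limit has constant positive curvature. Its cone angle at an antistring of multiplicity $n$ is $2\pi(1-\alpha n)$, and it is smooth at the strings.

\begin{proof}
Stability is an open condition on $\theta$, so the first assertion follows from Theorem \ref{thm:main}. In this model $\Psi_\sigma=\log(|\phi_0|_\sigma^2+|\phi_1|_\sigma^2e^f)$, and
\[
\inf_fW(x,f)=\chi_\theta:=\theta\log\frac{|\phi_1|_\sigma^2}\theta+(1-\theta)\log\frac{|\phi_0|_\sigma^2}{1-\theta},
\]
with the obvious meaning at $\theta=0$. Define
\[
\mathcal T_\theta(\eta)=\Ent(\eta)+\alpha\int\chi_\theta\,\eta-\Big(1-\frac\alpha2\deg D_\theta\Big)\|\varphi\|^2,
\]
and write $\mathcal T=\mathcal T_{\theta_\infty}$ and $\chi=\chi_{\theta_\infty}$. By \eqref{eq:key}, $\cK_V\geq\mathcal T_\theta$. By \eqref{eq:basic} and \eqref{eq:HLS}, $|\mathcal T_\theta-\mathcal T|\leq o(1)(1+\Ent)$.

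The proof of Proposition \ref{prop:stable} gives $\mathcal T\geq\epsilon\Ent-C$. The first two terms of $\mathcal T$ form the entropy relative to the finite measure $e^{-\alpha\chi}\sigma$. By Lemma \ref{lem:compact}, $\mathcal T$ is therefore lower semicontinuous on sets of bounded entropy, and it has a minimizer $\eta_\infty$. As in Lemma \ref{lem:regular}, every minimizer has the form
\begin{equation}\label{eq:gibbs}
\eta_\infty=Ce^{-(2-\alpha\deg D)\varphi_\infty-\alpha\chi}\sigma .
\end{equation}
Its density lies in $L^p$ for some $p>1$, so $\varphi_\infty$ is continuous and \eqref{eq:conelimit} holds. The stability of $D$ implies that there are at least three cone points, with angles in $(0,2\pi)$. Such a metric is unique. This is immediate in the flat case, and it is the theorem of Luo and Tian \cite{LT} in the spherical case.

Next we show that $\limsup\cK_V(\eta_\infty)\leq\mathcal T(\eta_\infty)$. If $V\to+\infty$, insert a fixed smooth $f$ in \eqref{eq:key}. The square tends to zero. Then let $f$ approach the pointwise minimizer $\log\frac{\tau|\phi_0|_\sigma^2}{(1-\tau)|\phi_1|_\sigma^2}$ in $L^1(\eta_\infty)$. If $V\to\underline V$, insert $f=-d\cdot\varphi_\infty-b$ with $b$ constant. The square vanishes, and as $\theta\to0$ the integral of $W$ tends to $\int\Psi_\sigma(x,f)\eta_\infty$. This decreases to $\int\chi\,\eta_\infty$ as $b\to+\infty$.

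Since $\eta_V=\omega_V/V$ minimizes $\cK_V$, we obtain
\[
\mathcal T(\eta_V)-o(1)\big(1+\Ent(\eta_V)\big)\leq\cK_V(\eta_V)\leq\mathcal T(\eta_\infty)+o(1).
\]
Thus $\eta_V$ has bounded entropy and is a minimizing family for $\mathcal T$. It converges weakly to $\eta_\infty$, and $\|\varphi_V-\varphi_\infty\|\to0$. Consequently $\Ent(\eta_V)+\alpha\int\chi\,\eta_V$ converges to its value at $\eta_\infty$. By \eqref{eq:gibbs}, $\int\log(\eta_V/\eta_\infty)\,\eta_V\to0$. Pinsker's inequality gives convergence in total variation.

Finally, $\Ric\omega_V\geq0$, so the functions $-\log(\eta_V/\sigma)$ are $2\sigma$-subharmonic. They converge in measure to a function which is finite almost everywhere, and hence they converge in $L^1$. Applying $dd^c$ gives the convergence of the Ricci forms.
\end{proof}

\section{Further discussion about the moduli space}

Theorem \ref{thm:main} identifies the solutions of volume $V$, modulo isomorphism, with the $V$-polystable Higgs fields, modulo isomorphism. This set depends neither on $\alpha$ in the range considered nor on the choice of $\omega_X$ in its class. It does depend on $V$. Each $\nu_p$ is a convex piecewise linear function of $\theta$, while $\delta$ is affine in $\theta$ and $\theta$ is affine in $1/V$. So the volumes for which a given Higgs field is stable form an open interval, possibly empty. At an endpoint which is still admissible, some point has weight exactly $\delta/2$.

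\begin{question}
As $V$ tends to such an endpoint, do the solutions converge, after M\"obius transformations, to one of the symmetric solutions of Section \ref{sec:symmetry}?
\end{question}

We have not treated negative $c$, non-Abelian gauge groups, or noncompact surfaces. When $\alpha\delta>2$, the coefficient of $\|\varphi\|^2$ in \eqref{eq:key} changes sign. The bounds of Propositions \ref{prop:stable} and \ref{prop:slope} then no longer match, and we do not expect polystability alone to be sufficient.

\end{document}
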